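\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\rmd}{{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{normalisation}{Normalisation}

\begin{document}

\title[A short proof of symmetry for ring-shaped domains]
{A short proof of rotational symmetry\\ in the ring-shaped Serrin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


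\begin{abstract}
Let $u$ solve $\Delta u=-2$ on a ring-shaped planar domain, with zero boundary values. Agostiniani, Borghini and Mazzieri proved that the domain is a round annulus if $u$ has infinitely many maximum points and $|\nabla u|$ is constant on one boundary component. We give a short proof of this theorem, which treats the inner and the outer component at once. We regard the gradient of $u$ as a harmonic map on a flat cylinder. Parseval's identity bounds its modulus at the boundary from below, and an argument based on the second derivative test gives the same bound from above. Equality forces the curve of maximum points to be a circle.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Given a bounded domain $\Om\subset\R^2$ with smooth boundary, we consider the solution $u$ of the torsion problem
\begin{equation}
\label{eq:problem}
\begin{dcases}
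\De u=-2 & \quad\mbox{in } \Om,\\
\phantom{\De}u=0 & \quad\mbox{on }\pa \Om.
\end{dcases}
\end{equation}
The problem is invariant under translations and under the rescalings
\begin{equation}
\label{eq:scaling}
(\Om,u)\,\longmapsto\,\big(\lambda\Om,\ \lambda^2u(\,\cdot\,/\lambda)\big),\qquad\lambda>0.
\end{equation}
By Serrin's theorem~\cite{Serrin,Weinberger}, discs are the only domains for which $|\na u|$ takes a single value on all of $\pa\Om$. Our subject is the corresponding characterisation of round annuli. Following~\cite{ABM}, we call $\Om$ \emph{ring-shaped} if $\pa\Om$ consists of two curves, an inner one $\Gamma_i$ and an outer one $\Gamma_o$.

\subsection{The classification theorem}
Modulo the above invariances, the solutions on round annuli are
\begin{equation}
\label{eq:models}
u_R(x)=\frac{1-|x|^2}{2}+R^2\log|x|,\qquad \Om_R=\{x\neq0\,:\,u_R(x)>0\},\qquad 0<R<1.
\end{equation}
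For each of them, $|\na u_R|$ is constant on each boundary circle. This property does not single them out. Non-radial solutions that share it are constructed by bifurcation in~\cite{ABM}, following Kamburov and Sciaraffia~\cite{KS}; see also~\cite{CFM}. However, $u_R$ also attains its maximum along the whole circle $\{|x|=R\}$. The main classification result of Agostiniani, Borghini and Mazzieri says that the two features together do characterise~\eqref{eq:models}, even if the first is required on one boundary curve only.

\begin{thmx}[{cf.~\cite[Theorem~B]{ABM}}]
\label{thm:main}
Let $\Om$ be ring-shaped and let $u$ solve~\eqref{eq:problem}. Suppose that $|\na u|$ is constant along one of the curves $\Gamma_i$, $\Gamma_o$, and that $u$ has infinitely many maximum points, or just infinitely many critical points. Then a translation and a rescaling take $(\Om,u)$ to $(\Om_R,u_R)$ for some $0<R<1$.
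\end{thmx}

The purpose of this note is to give a short, self-contained proof of Theorem~\ref{thm:main}. The other results of~\cite{ABM} are neither used nor reproved here.

\subsection{Earlier proofs}
The argument in~\cite{ABM} splits into two cases. For $\Gamma_o$, it invokes the moving plane theorem of Reichel~\cite{Reichel} and Sirakov~\cite{Sirakov}. For $\Gamma_i$, it selects a model solution through the notion of expected core radius and a Pohozaev identity. It then bounds $|\na u|$ by an implicitly defined function of $u$, using the Bochner formula, a refined Hessian inequality and a reverse {\L}ojasiewicz inequality. Expansions at the boundary and at the curve of maxima lead to three length bounds, whose combination gives the result.

Borghini~\cite{Borghini} showed that, under a condition on the boundary data, the moving planes can be replaced by the same gradient estimate together with the Pohozaev identity and the isoperimetric inequality. This comparison method has since been carried over to the sphere~\cite{EM}, to higher dimensions~\cite{ABBM} and to the $p$-Laplacian~\cite{AB}.

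\subsection{Two opposite inequalities}
Let $\Gamma$ be a boundary curve on which $|\na u|$ is constant, and call this constant $2c$. The critical set of $u$ contains a closed curve $\Sigma$, which we rescale to have length $2\pi$. The region between $\Sigma$ and $\Gamma$ is conformally a cylinder $[0,T]\times\Sph^1$. We prove that
\[
c\,\geq\,\sinh T\qquad\mbox{and}\qquad c\,\leq\,\sinh T .
\]
The first inequality comes from Parseval's identity, and it is strict unless $\Sigma$ is a circle. For the second, we compare $|\na u|$ with an explicit barrier on the cylinder: if $c>\sinh T$, the normal of $\Gamma$ would turn by more than $2\pi$. Neither step depends on which side of $\Sigma$ the curve $\Gamma$ lies.

\subsection{Comments on the ingredients}
Each step has antecedents. The existence of $\Sigma$ is known, see~\cite{ABM,DLY}; we include a direct proof. Conformal coordinates with constant Hopf differential are a basic tool in the study of Serrin ring domains and bands by Cerezo, Fern\'andez and Mira~\cite{CFM} and by Hauswirth and Mira~\cite{HM}. Quadratic differentials that are real on the boundary were used earlier for harmonic maps of annuli~\cite{HR} and for a related free boundary problem~\cite{ABKT}.

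Our lower bound is modelled on Hurwitz's proof of the isoperimetric inequality~\cite{Hurwitz}, and is a hyperbolic analogue of L\"uk\H{o}'s inequality for chords~\cite{Luko}. Quadratic means of harmonic maps of annuli are also central in~\cite{IKO}. The barrier argument is that of Ahlfors' version of the Schwarz lemma~\cite{Ahlfors}. The idea of differentiating a sharp gradient bound at the boundary, and then integrating the curvature, is taken from~\cite{ABM}. What appears to be new is that the arguments of Hurwitz and of Ahlfors both apply to the gradient of $u$, and yield opposite sharp inequalities.

\subsection{Plan of the paper}
Section~\ref{sec:setup} constructs the curve $\Sigma$ and transfers the problem to the cylinder. Section~\ref{sec:estimates} contains the two inequalities, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{The critical curve and the gradient map}
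\label{sec:setup}

From now on $(\Om,u)$ satisfies the hypotheses of Theorem~\ref{thm:main}. We identify $\R^2$ with $\C$, write $\langle\cdot\,,\cdot\rangle$ for the Euclidean scalar product, and let $\nu$ be the exterior unit normal to $\pa\Om$. We rely on three classical facts.
\begin{itemize}
\item[(F1)] The function $u$ is smooth on $\overline\Om$ and positive in $\Om$, and $\na u=-|\na u|\,\nu\neq0$ on $\pa\Om$ (boundary regularity, maximum principle and Hopf lemma~\cite[Chapters~3 and~6]{GT}). It is real analytic in $\Om$, since $u+|x|^2/2$ is harmonic.
\item[(F2)] A ring-shaped domain with smooth boundary is the image of an annulus $\{1<|w|<e^T\}$, with $0<T<\infty$, under a biholomorphic map that extends to a smooth diffeomorphism of the closures (see~\cite[Chapter~6]{AhlforsBook} and~\cite{BK}).
\item[(F3)] Along a smooth simple closed plane curve, the argument of the unit normal changes by $\pm2\pi$ (theorem of turning tangents~\cite[Section~5-7]{doCarmo}).
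\end{itemize}

\subsection{The critical curve}
We first locate a closed curve of critical points.

\begin{lemma}
\label{le:curve}
There is an analytic simple closed curve $\Sigma\subset\Om$ which separates $\Gamma_i$ from $\Gamma_o$ and on which $\na u=0$.
\end{lemma}

\begin{proof}
By (F1), the critical set of $u$ is a compact subset of $\Om$. As it is infinite, the set $K$ of its accumulation points is nonempty and compact. Let $p\in K$. Since $\De u\neq0$, we may assume that $u_{x_2x_2}(p)\neq0$. In a small rectangle around $p$, the set $\{u_{x_2}=0\}$ is then an analytic graph over an interval, and it contains all the critical points in the rectangle. The restriction of $u_{x_1}$ to this graph is analytic and its zeros accumulate at $p$, so it vanishes identically. Hence $K$ coincides with the graph in the rectangle. It follows that $K$ is a compact one-dimensional analytic submanifold without boundary. Let $\Sigma$ be one of its components.

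Let $D$ be the bounded domain enclosed by $\Sigma$. If $D\subset\Om$, the divergence theorem gives $-2|D|=\int_D\De u=0$, which is absurd. So $D$ contains a component of $\pa\Om$. It does not contain $\Gamma_o$, because $\Gamma_o$ and its exterior form an unbounded connected set that misses $\Sigma$. Thus $\Gamma_i$ lies inside $\Sigma$ and $\Gamma_o$ lies outside.
\end{proof}

\begin{normalisation}
\label{norm}
Using~\eqref{eq:scaling}, we assume that $\Sigma$ has length $2\pi$.
\end{normalisation}

\subsection{The gradient map}
Let $\Gamma\in\{\Gamma_i,\Gamma_o\}$ be a curve on which $|\na u|$ is a constant $2c>0$, and let $N\subset\Om$ be the ring-shaped domain bounded by $\Sigma$ and $\Gamma$. We apply (F2) to $N$. After composing with $w\mapsto e^T/w$ if necessary, $\Sigma$ corresponds to $\{|w|=1\}$. Writing $w=e^{t+i\theta}$, we obtain a diffeomorphism
\[
f:\Cyl=[0,T]\times(\R/2\pi\Z)\longrightarrow\overline N,\qquad f_\theta=if_t,
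\]
which maps $\{t=0\}$ to $\Sigma$ and $\{t=T\}$ to $\Gamma$. We define the \emph{gradient map}
\[
X=-\tfrac12\,(\na u)\circ f\,:\,\Cyl\longrightarrow\C .
\]
The partial derivatives of $u$ are harmonic and $f$ is conformal. Hence $X$, which is smooth up to the boundary, satisfies
\begin{equation}
\label{eq:X}
X_{tt}+X_{\theta\theta}=0,\qquad X=0\ \mbox{ on }\{t=0\},\qquad X=c\,\nu\circ f\ \mbox{ on }\{t=T\}.
\end{equation}
For a normalised radial solution one finds $|X|=\sinh t$, on either side of $\Sigma$.

\begin{lemma}
\label{le:hopf}
On $\{t=0\}$ we have $X_t=f_t$ and $|f_t|=|f_\theta|=1$. On the whole of $\Cyl$ we have
\begin{equation}
\label{eq:hopf}
\langle X_t,X_\theta\rangle=0,\qquad |X_t|^2-|X_\theta|^2=1 .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $H=-\frac12(\na^2u)\circ f$ is symmetric and has trace $1$. Moreover, $X_t=Hf_t$ and $X_\theta=Hf_\theta$, where $f_t$ and $f_\theta$ are nonzero and orthogonal.

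On $\{t=0\}$ we have $Hf_\theta=X_\theta=0$. So $f_t$ is an eigenvector of $H$ with eigenvalue $1$, that is, $X_t=f_t$. On $\{t=T\}$, the vector $X$ is a nonzero real multiple of $f_t$, and differentiating $|X|^2=c^2$ gives $\langle X,X_\theta\rangle=0$. Hence $\langle f_t,Hf_\theta\rangle=0$, so $f_t$ and $f_\theta$ are again eigenvectors of $H$. Therefore $\langle X_t,X_\theta\rangle=0$ on both boundary circles.

Write $X=p+iq$, with $p$ and $q$ real and harmonic. The Hopf differential
\[
Q=(p_t-ip_\theta)^2+(q_t-iq_\theta)^2=|X_t|^2-|X_\theta|^2-2i\,\langle X_t,X_\theta\rangle
\]
is holomorphic in $t+i\theta$. Its imaginary part is harmonic and vanishes on $\pa\Cyl$, hence everywhere. So $Q$ is a real constant. On $\{t=0\}$ it equals $|f_t|^2=|f_\theta|^2$. Thus $f(0,\cdot)$ parametrises $\Sigma$ with constant speed $\sqrt Q$, and Normalisation~\ref{norm} gives $Q=1$.
\end{proof}

\section{Gradient estimates at the boundary}
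\label{sec:estimates}

We now bound $c$ from both sides in terms of the height $T$ of the cylinder.

\subsection{The lower bound}
This estimate also carries the rigidity statement.

\begin{proposition}
\label{pro:lower}
We have $c\geq\sinh T$. If equality holds, then $\Sigma$ is a circle of radius $1$.
\end{proposition}

\begin{proof}
Expand the parametrisation of $\Sigma$ and the gradient map in Fourier series:
\[
\gamma(\theta):=f(0,\theta)=\sum_{n\in\Z}\gamma_n\,e^{in\theta},\qquad X(t,\theta)=\sum_{n\in\Z}\xi_n(t)\,e^{in\theta}.
\]
By~\eqref{eq:X}, we have $\xi_n''=n^2\xi_n$ and $\xi_n(0)=0$. By Lemma~\ref{le:hopf}, we have $X_t(0,\cdot)=-i\gamma'$, that is, $\xi_n'(0)=n\gamma_n$. Hence $\xi_n(t)=\gamma_n\sinh(nt)$ for every $n$, including $n=0$. Since $|X(T,\cdot)|=c$ and $|\gamma'|=1$, Parseval's identity gives
\[
c^2=\sum_{n\in\Z}|\gamma_n|^2\sinh^2(nT)\,\geq\,\sinh^2T\,\sum_{n\in\Z}n^2|\gamma_n|^2=\sinh^2T .
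\]
Here we used that $|\sinh(nT)|\geq|n|\sinh T$, with strict inequality when $|n|\geq2$. So equality forces $\gamma=\gamma_0+\gamma_1e^{i\theta}+\gamma_{-1}e^{-i\theta}$. In that case $|\gamma_1e^{2i\theta}-\gamma_{-1}|=|\gamma'|=1$ for all $\theta$. Thus one of $\gamma_1$, $\gamma_{-1}$ vanishes and the other has modulus $1$.
\end{proof}

\subsection{The upper bound}
The opposite estimate is obtained with a barrier that depends on $t$ only.

\begin{proposition}
\label{pro:upper}
We have $c\leq\sinh T$.
\end{proposition}

\begin{proof}
Suppose that $c>\sinh T$. By the intermediate value theorem, there is $a>1$ such that the function
\[
\varphi(t)=\frac{\sinh(at)}{a}
\]
satisfies $\varphi(T)=c$. Note that $(\log\varphi)''=-1/\varphi^2$. We claim that
\begin{equation}
\label{eq:barrier}
|X|\leq\varphi\qquad\mbox{on }\Cyl .
\end{equation}

By~\eqref{eq:hopf}, at each point $X_\theta=i\mu X_t$ for some real $\mu$ with $(1-\mu^2)|X_t|^2=1$. So the complex number $X_t^2+X_\theta^2=(1-\mu^2)X_t^2$ has modulus $1$. As $X$ is harmonic for $\De=\pa_t^2+\pa_\theta^2$, wherever $X\neq0$ we obtain
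\begin{equation}
\label{eq:log}
\De\log|X|=\operatorname{Re}\left(\frac{\De X}{X}-\frac{X_t^2+X_\theta^2}{X^2}\right)\geq-\frac{1}{|X|^2}\,.
\end{equation}
The ratio $|X|/\varphi$ equals $1$ on $\{t=T\}$. It also tends to $1$ uniformly as $t\to0$, because $|X|/t\to|X_t(0,\cdot)|=1$ and $\varphi/t\to1$. If~\eqref{eq:barrier} failed, the ratio would have an interior maximum at which $|X|>\varphi>0$. At that point
\[
0\,\geq\,\De\log\frac{|X|}{\varphi}\,\geq\,\frac1{\varphi^2}-\frac1{|X|^2}\,>\,0,
\]
which is impossible. This proves~\eqref{eq:barrier}.

On $\{t=T\}$ equality holds in~\eqref{eq:barrier}, so $|X_t|\geq\pa_t|X|\geq\varphi'(T)=\cosh(aT)$ there. By~\eqref{eq:hopf}, it follows that
\[
|X_\theta(T,\cdot)|\geq\sinh(aT)=ac .
\]
Write $X(T,\theta)=c\,e^{i\alpha(\theta)}$, with $\alpha:\R\to\R$ smooth. By~\eqref{eq:X}, $\alpha$ is the argument of the unit normal to $\Gamma$. We have just shown that $|\alpha'|\geq a$. In particular $\alpha'$ does not change sign, and (F3) gives
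\[
2\pi=\bigg|\int_0^{2\pi}\alpha'\,\rmd\theta\,\bigg|\geq2\pi a ,
\]
contradicting $a>1$.
\end{proof}

\begin{remark}
Inequality~\eqref{eq:log} says that the metric $|X|^{-2}(\rmd t^2+\rmd\theta^2)$ has curvature at least $-1$, while $\varphi^{-2}(\rmd t^2+\rmd\theta^2)$ has curvature exactly $-1$. This explains the choice of the barrier and the link with~\cite{Ahlfors}. Critical points of $u$ inside $N$ need not be excluded beforehand, since~\eqref{eq:log} is used only at a point where $|X|>\varphi$.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}: from the circle to the annulus}
\label{sec:proof}

It remains to pass from the shape of $\Sigma$ to that of $\Om$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{pro:lower} and~\ref{pro:upper}, we have $c=\sinh T$, and after a translation $\Sigma=\{|x|=1\}$. The function
\[
v=u+\frac{|x|^2}{2}-\log|x|
\]
is harmonic on the connected set $\Om\setminus\{0\}$, and its gradient vanishes on $\Sigma$. So the holomorphic function $v_{x_1}-iv_{x_2}$ vanishes identically, and $v$ is a constant $k$. In other words, $u$ agrees on $\Om\setminus\{0\}$ with
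\[
U(x)=k-\frac{|x|^2}{2}+\log|x| .
\]
Since $u$ is bounded, $0\notin\overline\Om$. We have $U>0$ in $\Om$ and $U=0$ on $\pa\Om$, so $\Om$ is open and closed in $\{U>0\}$. As a function of $|x|$, $U$ increases on $(0,1)$, decreases on $(1,\infty)$, and tends to $-\infty$ at both ends. Hence $\{U>0\}$ is an annulus $\{r_1<|x|<r_2\}$ with $0<r_1<1<r_2$, and it coincides with $\Om$. The rescaling~\eqref{eq:scaling} with $\lambda=1/r_2$ turns $(\Om,u)$ into $(\Om_R,u_R)$, with $R=1/r_2$.
\end{proof}

\end{document}
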